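# A short proof that finitely renormalizable quadratic Julia sets have zero area

Claude

*Autonomous unpublished manuscript*

## §1. Statement of the result.

This note gives a short proof of a theorem of Lyubich and Shishikura.

> **Theorem.** If $f(z)=z^2+a$ has no irrationally indifferent cycle and is not infinitely renormalizable, then its Julia set has zero area.

Lyubich's proof [L2] starts from Yoccoz's theorem that puzzle pieces shrink to points. It treats non-recurrent, non-persistently recurrent and persistently recurrent critical points separately. In the last case it constructs a generalized polynomial-like map, and applies the tableau lemma of Branner and Hubbard and an extension of McMullen's area–modulus inequality [BH]. Shishikura found a different proof, which to my knowledge is unpublished. Kahn [K] obtained the theorem again in proving that these Julia sets are holomorphically removable, also using Yoccoz's theorem.

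The proof below rests on one inequality. Each puzzle piece $P$ covers a piece of depth zero with some degree $d(P)$. If the critical orbit stays away from the boundaries of the pieces of depth zero, then the Koebe theorem and the Cauchy–Schwarz inequality give
$$\sum_P \frac{\operatorname{area}P}{d(P)}<\infty .$$
Hence $\sum_{P\ni x}1/d(P)$ converges for almost every $x$. Now suppose that $f$ is non-renormalizable and its Julia set has positive area. We show that the critical orbit does stay away from these boundaries, and that almost every point of the Julia set lies in at least $2^k$ pieces of degree $2^k$, for every $k$. This is a contradiction.

The argument needs no shrinking theorem, tableau rules, moduli, generalized polynomial-like maps or density points. Besides the Koebe theorem, it quotes four classical facts, stated as (A)–(D) where they are used. Two of them serve only to pass to a renormalization.

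The puzzle and the idea of counting children are due to Yoccoz, following Branner and Hubbard (see [H], [M2]), and Lemma 3 is a standard fact about first entries. Lemma 1 combines the usual length–area argument with the convergence of the Poincaré series at exponent two (compare [S]). Other degree-weighted sums over pull-backs occur in [RS]. Corollaries 1 and 2 are known (compare [L1], [P]) and are reproved here. What I believe to be new is Lemma 1 and its use on the whole puzzle at once. The curve in that lemma may cross the Julia set, so there is no need to find a smaller invariant set surrounded by annuli.

## §2. An area estimate for pull-backs.

Let $K$ be the filled Julia set of $f$, let $J=\partial K$, and let $\lambda$ denote area. We write $x_n=f^n(x)$. The critical point is $c=0$, and $C$ is the closure of its orbit. Thus $C$ contains the critical values of all iterates.

Let $D\subset\mathbb C$ be a Jordan domain. A *pull-back* of $D$ is a component $P$ of $f^{-n}D$ for some $n\ge0$; we regard $n$ as part of the data. By the maximum principle $P$ is simply connected, so $\partial P$ is connected. Let $d(P)$ be the degree of $f^n:P\to D$.

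Given an open neighborhood $A$ of $\partial D$, call $P$ *$A$-regular* if $f^n$ has no critical point in the component of $f^{-n}A$ containing $\partial P$. That component is then an unbranched covering of a component of $A$. In particular, $P$ is a Jordan domain and $f^n:\partial P\to\partial D$ is a covering of degree $d(P)$.

> **Lemma 1.** If $D$ meets $J$, then
> $$\sum_{P\ A\text{-regular}}\frac{(\operatorname{diam}P)^2}{d(P)}<\infty. \tag{1}$$

**Proof.** The curve $\gamma=\partial D$ is not contained in $K$. Otherwise the maximum principle would give $D\subset \operatorname{int}K$, and $D$ would miss $J$. Fix $w\in\gamma\setminus K$, and choose $\varepsilon>0$ so that $A$ contains the $2\varepsilon$-neighborhood of $\gamma$.

Since $w$ escapes to infinity, there is a disk $H\subset B(w,\varepsilon)$ centered at $w$ which is disjoint from all its forward images. The sets $f^{-n}H$ are then pairwise disjoint, and their union is bounded. Hence
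$$\sum_{n\ge0}\lambda(f^{-n}H)<\infty. \tag{2}$$

Let $P$ be a regular component of $f^{-n}D$, and put $d=d(P)$. Regard $\gamma$ as a loop based at $w$. Then $\partial P$ is the union of $d$ lifts $\gamma_1,\dots,\gamma_d$ of this loop. Let $\psi_i$ be the branch of $f^{-n}$ taking $w$ to the initial point of $\gamma_i$.

Divide $\gamma$, once and for all, into finitely many consecutive arcs of diameter less than $\varepsilon$. By regularity, the continuation of $\psi_i$ along $\gamma$ is univalent in the disk of radius $2\varepsilon$ about the initial point of each arc. Apply the Koebe distortion theorem in these disks one after another. It gives
$$(\operatorname{diam}\gamma_i)^2\le L_1|\psi_i'(w)|^2\le L_2\,\lambda(\psi_iH),$$
with constants independent of $n$, $P$ and $i$. Since $\partial P$ is connected, the Cauchy–Schwarz inequality yields
$$(\operatorname{diam}P)^2\le\Big(\sum_{i=1}^d\operatorname{diam}\gamma_i\Big)^2\le L_2\,d\sum_{i=1}^d\lambda(\psi_iH).$$

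A non-critical preimage of $w$ lies on the boundary of only one component of $f^{-n}D$. So, for fixed $n$, different pairs $(P,i)$ give different components $\psi_iH$ of $f^{-n}H$. Dividing by $d$ and summing, we obtain (1) from (2). ∎

For $x\in J$ and $\rho>0$, let $\delta_n(x,\rho)$ be the degree of $f^n$ on the component of $f^{-n}B(x_n,\rho)$ containing $x$.

> **Corollary 1.** For almost every $x\in J$, we have $\delta_n(x,\rho)\to\infty$ for every $\rho>0$.

**Proof.** Suppose that $\delta_n(x,\rho)\le M$ for infinitely many $n$, where $M$ is an integer. For these $n$, the restriction of $f^n$ to the component in question has fewer than $M$ critical values. Pass to a subsequence along which $x_n$ stays in one disk $B(y,r)$, with rational center and rational radius $r<\rho/3$. Then $B(y,2r)\subset B(x_n,\rho)$.

Cut $\{r<|z-y|<2r\}$ into $M$ concentric open annuli of equal width. One of them, $A$, contains none of those critical values for infinitely many of our $n$. Let $D$ be the disk bounded by the middle circle of $A$. Then $D$ meets $J$, and $x$ lies in infinitely many $A$-regular pull-backs of $D$ of degree at most $M$.

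By Lemma 1 the areas of all such pull-backs have a finite sum. By the Borel–Cantelli lemma, the points lying in infinitely many of them form a null set. There are only countably many choices of $M$ and $A$. ∎

We recall two local facts going back to Fatou [M1, §§8, 10].

**(A)** An attracting or parabolic cycle of $f$ attracts the critical orbit. An orbit in $J$ which converges to a repelling or parabolic cycle lands on that cycle.

> **Corollary 2.** If $f$ has no irrationally indifferent cycle and $\lambda(J)>0$, then all cycles are repelling, and the critical orbit is bounded and infinite.

**Proof.** If the conclusion fails, then $C\cap J$ is finite, by (A). A disk disjoint from $C$ has only univalent pull-backs, so Corollary 1 gives $\operatorname{dist}(x_n,C)\to0$ for almost every $x\in J$. The limit set of such an orbit is finite. It is therefore a cycle in $J$, necessarily repelling or parabolic, and by (A) the orbit lands on it. Only countably many points are preperiodic, so $\lambda(J)=0$. ∎

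## §3. Degrees of puzzle pieces.

In view of Corollary 2, we assume in this section that all cycles are repelling and that the critical orbit is bounded and infinite. Then $K$ is connected, and the following holds [M2, §1].

**(B)** One of the fixed points, $\alpha$, is the landing point of exactly $q$ external rays, where $2\le q<\infty$, and $f$ permutes these rays cyclically.

Let $G$ be the Green function of $K$. Remove $\alpha$ and these rays from $\{G<1\}$, and call the remaining open set $Y$. It is a union of $q$ disjoint Jordan domains $Y_1,\dots,Y_q$, and
$$f^{-1}Y\subset Y,\qquad K\setminus Y=K\cap\partial Y=\{\alpha\}.$$

The components of $f^{-n}Y$ are the *pieces of depth $n$*. If two pieces meet, the one of greater depth lies in the other. A piece is *critical* if it contains $c$. The map $f$ takes a piece of depth $n\geq1$ onto a piece of depth $n-1$, with degree two if the piece is critical and univalently otherwise. Each piece $P$ is a pull-back of some $Y_i$, so $d(P)$ is defined.

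Let $X$ be the set of points of $K$ whose orbits miss $\alpha$. It contains $c$ and all but countably many points of $J$. For $x\in X$, let $P_n(x)$ be the piece of depth $n$ containing $x$, and put $d_n(x)=d(P_n(x))$. Counting the critical pieces among the images of $P_n(x)$, we see that
$$\text{if the orbit of }x\text{ visits }P_m(c)\text{ only }k\text{ times, then }d_n(x)\le2^{m+k}\text{ for all }n. \tag{3}$$

> **Lemma 2.** For almost every $x\in J$, we have $d_n(x)\to\infty$.

**Proof.** Let $\phi$ be the branch of $f^{-1}$ fixing $\alpha$. Choose $r>0$ so that $\phi$ is a univalent contraction of $B(\alpha,2r)$ into itself, and put $\Omega=\phi(B(\alpha,r))$. The compact set $J\setminus\Omega$ lies in $Y$. Choose $\rho<r$ so that its $\rho$-neighborhood lies in $Y$ as well.

Take $x\in J\cap X$ and $n\ge0$. Since $x_n\ne\alpha$, there is a first $m\ge n$ with $x_m\notin\Omega$. The disk $B=B(x_m,\rho)$ lies in $Y$, and it pulls back univalently to $x_n$. Indeed, if $m>n$, then $B\subset B(\alpha,2r)$ and the pull-back is $\phi^{m-n}(B)$.

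This pull-back lies in $Y$, hence in $P_0(x_n)$. Therefore $d_n(x)\ge\delta_m(x,\rho)$. Since $m\geq n$, Corollary 1 applies. ∎

> **Lemma 3.** Let $Q$ be a piece of depth $m$, let $x\in X$, and let $t\ge0$ be the first time with $x_t\in Q$. Then $f^t:P_{m+t}(x)\to Q$ has degree at most two. The degree is one if $Q$ is critical. It is two if $Q$ is not critical and $x=c$.

**Proof.** The pieces $Q_i=P_{m+t-i}(x_i)$, $0\le i\le t$, are pairwise disjoint. Indeed, if $Q_i$ met $Q_j$ with $i<j$, then $x_i\in Q_j$, and the orbit would be in $Q$ at the earlier time $i+t-j$. So at most one $Q_i$ is critical, and all three assertions follow. ∎

> **Corollary 3.** If $x\in X$ and $d_n(x)\to\infty$, then $(d_m(c))_{m\ge0}$ is a subsequence of $(d_n(x))_{n\ge0}$.

**Proof.** By (3), the orbit of $x$ enters each $P_m(c)$, say first at time $t(m)$. The numbers $m+t(m)$ increase strictly, and $d_{m+t(m)}(x)=d_m(c)$ by Lemma 3. ∎

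Call the puzzle *periodic* if there is $p\ge1$ such that $c_p\in P_n(c)$ for all $n$. The least such $p$ is its *period*.

> **Lemma 4.** Suppose that the puzzle is not periodic and that $d_n(c)\to\infty$. Then
>
> (i) $\alpha\notin C$;
>
> (ii) $\sum_n 1/d_n(c)=\infty$.

**Proof.** (i) Near $\alpha$ the set $f^{-n}Y$ coincides with $Y$. So each $Y_i$ contains exactly one piece $Y_i^n$ of depth $n$ with $\alpha$ on its boundary, and these $q$ pieces cover $Y$ near $\alpha$. They decrease with $n$. The map $f$ sends $Y_i^{n+1}$ onto some $Y_j^n$, and $f^q(Y_i^{n+q})=Y_i^n$.

If some $Y_i^n$ were critical for all $n$, we would have $c_q\in Y_i^n=P_n(c)$ for all $n$, and the puzzle would be periodic. Hence there is $N$ such that no $Y_i^n$ with $n\ge N$ is critical. It follows that $d(Y_i^n)\le2^N$ for all $i$ and $n$.

Suppose that $\alpha\in C$. Then for each $n$ the critical orbit visits some $Y_i^n$. By Lemma 3, $d_{n+t}(c)\le2^{N+1}$ for some $t\ge0$. This contradicts $d_n(c)\to\infty$.

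(ii) A *child* of a critical piece $V$ is a critical piece which an iterate of $f$ maps onto $V$ with degree two. We show that every $V=P_m(c)$ has at least two children.

By (3), the critical orbit visits $V$ infinitely often. Let $y\in V$ be a point of this orbit, let $s\ge1$ be its first return time to $V$, and put $W(y)=P_{m+s}(y)\subset V$. For $0<j<s$, the piece $f^jW(y)$ is deeper than $V$ and contains $y_j\notin V$, so it is disjoint from $V$. Thus all points of $W(y)$ have first return time $s$, and $f^s:W(y)\to V$ is univalent unless $c\in W(y)$. In the latter case $W(y)=W(c)$ and the degree is two. So $V'=W(c)$ is a child of $V$. Denote its return time by $p$.

We claim that the critical orbit visits $V\setminus V'$. If not, then $c_{jp}\in V'$ for all $j\ge0$. Suppose that all these points lie in $P_{m+kp}(c)$, as they do for $k=0$. This piece then contains the critical value $c_p$ of the double covering $f^p:V'\to V$. Its preimage in $V'$ is therefore connected, so it equals $P_{m+(k+1)p}(c)$, and it again contains all the $c_{jp}$. By induction $c_p$ lies in every critical piece, contrary to our assumption.

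So take a point $y\in V\setminus V'$ of the critical orbit, with first return time $s$. The piece $W(y)$ is not critical, and $f^s$ maps it univalently onto $V$. Let $t$ be the first time with $c_t\in W(y)$; then $t\ge p$. By Lemma 3, $f^t$ maps $P_{m+s+t}(c)$ onto $W(y)$ with degree two. Hence $P_{m+s+t}(c)$ is a child of $V$, and it is deeper than $V'=P_{m+p}(c)$.

A child determines its parent, which is the first critical piece among its forward images. So $P_0(c)$ has at least $2^k$ distinct descendants in generation $k$, each of degree $2^k$. Every generation contributes at least $1$ to the series. ∎

The periodic case reduces to a renormalization.

> **Lemma 5.** Suppose that the puzzle has period $p$, and let $m$ be large enough that $c_1,\dots,c_{p-1}\notin P_m(c)$. If $x\in X$ and $d_n(x)\to\infty$, then some iterate of $x$ stays in $P_{m+p}(c)$ forever under $f^p$.

**Proof.** Put $V=P_m(c)$ and $V'=P_{m+p}(c)$. Periodicity gives $P_n(c_{j+p})=P_n(c_j)$ for all $n$ and $j$. Hence $f^pV'=V$, and the critical orbit misses $V\setminus V'$.

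If $x_j\in V\setminus V'$, then the piece $P_{m+p}(x_j)$ lies in $V\setminus V'$. It misses the critical orbit, so it pulls back univalently to $x$, and $d_{j+m+p}(x)\le2^{m+p}$. This can happen for only finitely many $j$. By (3), the orbit of $x$ visits $V$ infinitely often, and any sufficiently late visit is the required iterate. ∎

Recall that a *quadratic-like map* is a proper holomorphic map $g:U'\to U$ of degree two between topological disks $U'\Subset U$. Its filled Julia set $K(g)$ consists of the points that never leave $U'$. A *renormalization* of $f$ of period $p\ge2$ is a quadratic-like restriction $g$ of $f^p$ with $c\in K(g)$ and $K(g)$ connected. We use two standard facts.

**(C)** *Thickening* [M2, §1, Lemma 2 and its proof]. If the puzzle has period $p$, then $p\ge2$, and for all large $m$ the map $f^p:P_{m+p}(c)\to P_m(c)$ extends to a renormalization of $f$.

**(D)** *Straightening* [DH, Theorem 1]. Near its filled Julia set, a quadratic-like map is quasiconformally conjugate to a quadratic polynomial near its filled Julia set.

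**Proof of the Theorem.** Let $f$ have no irrationally indifferent cycle, and suppose that $\lambda(J)>0$. We show that $f$ is infinitely renormalizable. By Corollary 2, the assumptions of this section hold. By Lemma 2 and Corollary 3, $d_n(c)\to\infty$.

Suppose that the puzzle is not periodic. By Lemma 4(i), the open set $A=\mathbb C\setminus C$ contains $\partial Y$. Every piece is then an $A$-regular pull-back of some $Y_i$. Apply Lemma 1 to those $Y_i$ which meet $J$. Since $\lambda(P)\le(\operatorname{diam}P)^2$, we obtain
$$\int_J\ \sum_{n\ge0}\frac1{d_n(x)}\,d\lambda(x)\ \le\sum_{P\cap J\ne\emptyset}\frac{\lambda(P)}{d(P)}<\infty .$$
But the integrand is infinite almost everywhere on $J$, by Lemma 2, Corollary 3 and Lemma 4(ii). This contradicts $\lambda(J)>0$.

So the puzzle is periodic. Let $g$ be the renormalization given by (C), with $m$ large. By Lemmas 2 and 5, almost every orbit in $J$ lands in $K(g)$, so $\lambda(J\cap K(g))>0$. Since $K(g)\subset K$, this intersection lies in $\partial K(g)$.

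Straighten $g$ to a quadratic polynomial $f_1$ by (D). Quasiconformal homeomorphisms and their inverses preserve null sets, so $\lambda(J(f_1))>0$. Topological conjugacies preserve repelling cycles, so all cycles of $f_1$ are repelling.

The same argument therefore applies to $f_1$, and can be repeated indefinitely. A renormalization of $f_1$, restricted to a small neighborhood of its filled Julia set, is carried by the conjugacy to a renormalization of $f$, and the periods multiply. Thus $f$ has renormalizations of arbitrarily large period. ∎

**Remark.** The condition $d_n(c)\to\infty$ is equivalent to the persistent recurrence of [L2]. Under the hypotheses of Lemma 4, the argument also recovers Yoccoz's shrinking of the pieces around every $x\in J\cap X$. Indeed, $\sum(\operatorname{diam}P_n(x))^2/d_n(x)$ converges while $\sum1/d_n(x)$ diverges, so the decreasing sequence $\operatorname{diam}P_n(x)$ tends to zero.
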